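\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\codeg}{codeg}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\newcommand{\St}{\widetilde{S}}

\begin{document}

\title{A short proof of the codegree inequality\\ for Gorenstein polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Nill and Schepers showed that the index of a Gorenstein polytope is at most the codegree of any face plus the codegree of the dual face. We prove this in a few lines, by splitting the interior point that defines the dual polytope into two summands and bounding the height of each. Their main application is that the stringy $E$-function is a polynomial. We derive this as well, without the Hard Lefschetz theorem or any other input from algebraic geometry.
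\end{abstract}

\section{Introduction}

This note concerns the main theorem of Nill and Schepers \cite{NS}, an inequality for the faces of a Gorenstein polytope. We first recall the problem that led to it.

Batyrev \cite{Ba} proposed that dual reflexive polytopes give rise to mirror pairs of Calabi-Yau hypersurfaces. Batyrev and Borisov \cite{BB1} established the predicted symmetry of stringy Hodge numbers, also for complete intersections, by computing the generating function of these numbers from a Gorenstein polytope $P$ and its dual $P^\times$. In the form given to it by Borisov and Mavlyutov \cite{BM}, the answer is
\begin{equation}\label{Est}
E_{st}(P;u,v)=\frac{1}{(uv)^r}\sum_{\emptyset\le F\le P}(-u)^{\dim F+1}\,\St(F,u^{-1}v)\,\St(F^*,uv).
\end{equation}
Here $r$ is the index of $P$, the face $F^*$ of $P^\times$ is dual to $F$, and $\St$ is the polynomial of Definition~\ref{Stilde}. Batyrev and Nill \cite{BN} took (\ref{Est}) as the definition of the \textit{stringy $E$-function} of any Gorenstein polytope. They conjectured, among other things, that the denominator always cancels. Nill and Schepers confirmed this \cite[Cor.\ 3.7]{NS} by means of their main theorem \cite[Thm.\ 3.6]{NS}:
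\begin{equation}\label{ineq}
r\le \codeg F+\codeg F^*\qquad\text{for every face $F$ of $P$.}
\end{equation}
Building on \cite{NS} and on work of Borger, Kretschmer and Nill \cite{BKN}, Knupfer and Nill \cite{KN} recently showed that a nonzero stringy $E$-polynomial has the conjectured degree. They quote polynomiality from \cite{NS}, and the proof of (\ref{ineq}) given in \cite{NS} is the only earlier one that we know of.

That proof involves four lattice points: the points $m$ and $n$ defining the heights on the cones over $P^\times$ and $P$, and lowest interior points $f$ and $f'$ of the cones over $F$ and $F^*$. It expands all four in terms of vertices, writes $\pa{n-f'}{m-f}$ as a double sum, and finds its sign by an inclusion-exclusion with four terms. We take over these four points and the integrality observation (\ref{integral}) below. The new step is to split $m$ into a part generated by the vertices in $F$ and a part generated by the other vertices. The first part has height at most $\codeg F$, the second has height at most $\codeg F^*$, and the two heights add up to $r$. No other point is expanded and no double sum occurs.

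To pass from (\ref{ineq}) to polynomiality one needs to know which powers of $t$ can occur in $\St(F,t)$. In \cite{NS} this is deduced from two theorems proved with algebraic geometry: the nonnegativity of toric $g$-polynomials, which rests on Hard Lefschetz \cite{St1}, and the nonnegativity of $\St$ \cite{BM}. We replace both by an elementary induction.

Section~\ref{prelim} fixes the notation. Section~\ref{main} contains the proof of (\ref{ineq}), which uses only Section~\ref{cones}, and the application to $E_{st}$. The induction just mentioned is carried out in Section~\ref{degree}.

\section{Definitions and preliminaries}\label{prelim}

Our conventions agree with those of \cite{BN,NS}.

\subsection{Gorenstein polytopes and their cones}\label{cones}

Let $M$ and $N$ be dual lattices of rank $d+1$. We place a $d$-dimensional lattice polytope $P$ in a hyperplane $\{\pa{n}{\cdot}=1\}$ of $M_{\mathbb R}$, where $n\in N$, and call $\pa{n}{x}$ the \textit{height} of $x$. The faces $F\le P$ include $\emptyset$, of dimension $-1$, and $P$. We write $C_F$ for the cone generated by $F$, with $C_\emptyset=\{0\}$.

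\begin{definition}
The \textit{codegree} $\codeg F$ is the least height of a lattice point in the relative interior of $C_F$. The \textit{degree} is $\deg F=\dim F+1-\codeg F$. Both are $0$ for $F=\emptyset$.
\end{definition}

\begin{definition}
The polytope $P$ is \textit{Gorenstein of index $r$} if there is a point $m\in M$ of height $r$ such that $\pa{q}{m}=1$ for every primitive ray generator $q$ of the dual cone $C_P^\vee\subset N_{\mathbb R}$. These generators are the vertices of the \textit{dual Gorenstein polytope} $P^\times$.
\end{definition}

This is the usual reformulation of the condition that $rP$ be reflexive up to a lattice translation \cite[Prop.\ 2.11]{BB2}. Note that $m$ and $n$ are interior points of $C_P$ and $C_P^\vee$ respectively, and that $\codeg P=r$. Heights in $C_P^\vee$, and hence codegrees of faces of $P^\times$, are measured by $m$.

The \textit{dual face} $F^*$ of $F\le P$ consists of the points of $P^\times$ that vanish on $F$. Conversely, $F$ consists of the points of $P$ that vanish on $F^*$, and $\dim F+\dim F^*=d-1$. Let $f$ and $f'$ be lattice points in the relative interiors of $C_F$ and $C_{F^*}$. For vertices $p$ of $P$ and $q$ of $P^\times$ we have
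\begin{equation}\label{integral}
\pa{q}{f}\ge 1\ \text{ if } q\notin F^*,\qquad \pa{f'}{p}\ge 1\ \text{ if } p\notin F.
\end{equation}
Indeed, a linear form that is nonnegative and not identically zero on a cone is positive on its relative interior, and both values are integers.

\subsection{Polynomial invariants}

In this subsection $P$ is any lattice polytope. The \textit{$h^*$-polynomial} of $F\le P$ is defined by the first of the identities
\begin{equation}\label{Ehrhart}
\begin{aligned}
\sum_{x\in C_F\cap M}t^{\pa{n}{x}}&=\frac{h_F^*(t)}{(1-t)^{\dim F+1}},\\
\sum_{x\in \operatorname{relint}(C_F)\cap M}t^{\pa{n}{x}}&=\frac{t^{\dim F+1}\,h_F^*(t^{-1})}{(1-t)^{\dim F+1}}.
\end{aligned}
\end{equation}
The second is Ehrhart-Macdonald reciprocity \cite{Mac}. It shows that $h_F^*$ has degree $\deg F$.

The \textit{$g$-polynomials} of the intervals $[G,F]$ of the face poset are determined by three conditions: $g([F,F],t)=1$; for $G<F$ the degree of $g([G,F],t)$ is less than $(\dim F-\dim G)/2$; and
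\begin{equation}\label{grec}
t^{\dim F-\dim G}\,g([G,F],t^{-1})=\sum_{G\le H\le F}(t-1)^{\dim H-\dim G}\,g([H,F],t).
\end{equation}
This is equivalent to the recursion in \cite[Def.\ 2.10]{NS}, by the Dehn-Sommerville relations for Eulerian posets \cite[Thm.\ 2.4]{St1}. In Stanley's convention these are the $g$-polynomials of the dual intervals.

\begin{definition}\label{Stilde}
Following \cite[Def.\ 5.3]{BM}, put
\[ \St(F,t)=\sum_{\emptyset\le G\le F}(-1)^{\dim F-\dim G}\,h_G^*(t)\,g([G,F],t). \]
\end{definition}

The next statement is \cite[Cor.\ 2.16 (2)]{NS}. We need it only for Corollary~\ref{poly}, and we prove it in Section~\ref{degree}.

\begin{proposition}\label{range}
If $t^i$ occurs in $\St(F,t)$, then $\codeg F\le i\le \deg F$.
\end{proposition}

\section{The codegree inequality and the stringy $E$-function}\label{main}

\begin{theorem}[Nill and Schepers]\label{maintheorem}
Every face $F$ of a Gorenstein polytope $P$ of index $r$ satisfies
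\[ r\le \codeg F+\codeg F^*. \]
\end{theorem}

In terms of degrees, this says that $\deg F+\deg F^*\le\deg P$.

\begin{proof}
Choose lattice points $f$ and $f'$ in the relative interiors of $C_F$ and $C_{F^*}$ with $\pa{n}{f}=\codeg F$ and $\pa{f'}{m}=\codeg F^*$. Since $m\in C_P$, we can write
\[ m=x+y, \]
where $x\in C_F$ and $y$ is a nonnegative combination of the vertices of $P$ outside $F$.

Every vertex $q$ of $P^\times$ satisfies $\pa{q}{x}\le\pa{q}{f}$. For $q\in F^*$ both sides vanish, and otherwise $\pa{q}{x}\le\pa{q}{m}=1\le\pa{q}{f}$ by (\ref{integral}). As $n$ lies in the cone generated by these vertices,
\[ \pa{n}{x}\le\pa{n}{f}=\codeg F. \]
Every vertex $p$ of $P$ outside $F$ satisfies $\pa{n}{p}=1\le\pa{f'}{p}$ by (\ref{integral}). As $\pa{f'}{x}=0$,
\[ \pa{n}{y}\le\pa{f'}{y}=\pa{f'}{m}=\codeg F^*. \]
The two left-hand sides add up to $\pa{n}{m}=r$.
\end{proof}

\begin{remark}
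The proof also shows what equality forces. Since $m$ is an interior point, we may give every vertex outside $F$ a positive coefficient in $y$. Suppose that $r=\codeg F+\codeg F^*$. The first estimate shows that $f-x\in C_P$, and this point now has height $0$, so $x=f$. For all vertices $q\notin F^*$ and $p\notin F$ we then get $\pa{q}{f}=1$ and $\pa{q}{y}=0$, hence $\pa{q}{p}=0$. The second estimate gives $\pa{f'}{p}=1$. These are the conditions from which Nill and Schepers obtain a Cayley join decomposition of $P$ in \cite[Thm.\ 4.12]{NS}.
\end{remark}

The application follows as in \cite[Cor.\ 3.7]{NS}.

\begin{corollary}\label{poly}
For a Gorenstein polytope $P$ of dimension $d$ and index $r$, the function $E_{st}(P;u,v)$ is a polynomial. It vanishes if $d+1<2r$.
\end{corollary}

\begin{proof}
Up to its coefficient, each monomial in the sum in (\ref{Est}) has the form
\[ u^{\dim F+1-i}\,v^i\,(uv)^j, \]
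where $t^i$ occurs in $\St(F,t)$ and $t^j$ occurs in $\St(F^*,t)$. By Proposition~\ref{range}, both $i$ and $\dim F+1-i$ are at least $\codeg F$, and $j\ge\codeg F^*$. So Theorem~\ref{maintheorem} shows that the monomial is divisible by $(uv)^r$. If there is such a monomial at all, then $\codeg F\le\deg F$ and $\codeg F^*\le\deg F^*$, whence
\[ 2r\le 2\codeg F+2\codeg F^*\le(\dim F+1)+(\dim F^*+1)=d+1. \qedhere \]
\end{proof}

\section{The degree of the $\St$-polynomial}\label{degree}

Let $P$ be any lattice polytope. We prove Proposition~\ref{range} by bounding the degree of each summand in Definition~\ref{Stilde}. The first lemma is the symmetry of local $h$-polynomials, which is due to Stanley \cite{St2}. We include its short proof.

\begin{lemma}\label{symmetry}
Let $G\le F\le P$. For each $H\in[G,F]$ let $a_H(t)$ be a polynomial, and put $\bar a_H(t)=t^{\dim H-\dim G}a_H(t^{-1})$. Assume that
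\begin{equation}\label{acceptable}
a_H(t)=\sum_{G\le K\le H}(1-t)^{\dim H-\dim K}\,\bar a_K(t)\qquad\text{for all } H\in[G,F].
\end{equation}
Then the polynomial
\[ \ell(t)=\sum_{G\le H\le F}(-1)^{\dim F-\dim H}\,a_H(t)\,g([H,F],t) \]
satisfies $\ell(t)=t^{\dim F-\dim G}\,\ell(t^{-1})$.
\end{lemma}

\begin{proof}
Substitute (\ref{acceptable}), exchange the sums and apply (\ref{grec}):
\begin{align*}
\ell(t)&=\sum_{G\le K\le F}(-1)^{\dim F-\dim K}\,\bar a_K(t)\sum_{K\le H\le F}(t-1)^{\dim H-\dim K}g([H,F],t)\\
&=\sum_{G\le K\le F}(-1)^{\dim F-\dim K}\,\bar a_K(t)\,t^{\dim F-\dim K}g([K,F],t^{-1}).
\end{align*}
The last expression is $t^{\dim F-\dim G}\,\ell(t^{-1})$.
\end{proof}

We will apply this to $h$-polynomials of triangulations. Let $T$ be a triangulation of a polytope of dimension $e-1$, with the empty simplex included, and let $|\sigma|$ be the number of vertices of $\sigma\in T$. Let $T^\circ$ be the set of simplices that lie in no smaller face of the polytope. We use the Dehn-Sommerville relations for balls \cite{Mac}, which state that
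\begin{equation}\label{DS}
\begin{aligned}
h_T(t)&:=\sum_{\sigma\in T}t^{|\sigma|}(1-t)^{e-|\sigma|}\qquad\text{satisfies}\\
t^e\,h_T(t^{-1})&=\sum_{\sigma\in T^\circ}t^{|\sigma|}(1-t)^{e-|\sigma|}.
\end{aligned}
\end{equation}
For the empty polytope both sums equal $1$. It is well known that (\ref{DS}) ties the degree of $h_T$ to the size of the smallest interior simplex; see \cite{NP} for the analogy with Ehrhart theory.

\begin{lemma}\label{gbound}
For $G\le F\le P$, the degree of $g([G,F],t)$ is at most $\deg F-\deg G$.
\end{lemma}

\begin{proof}
We use induction on $e=\dim F-\dim G$, the case $e=0$ being clear. Let $e>0$, and let $Q$ be a polytope with face poset $[G,F]$ \cite[Thm.\ 2.7]{Zi}. Triangulate $Q$ without new vertices. For $H\in[G,F]$ let $T_H$ be the induced triangulation of the corresponding face of $Q$, and put $a_H=h_{T_H}$. Since $T_H$ is the disjoint union of the sets $T_K^\circ$ with $G\le K\le H$, condition (\ref{acceptable}) follows from (\ref{DS}).

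We claim that $\deg a_H\le\deg H-\deg G$. Let $\sigma\in T_H^\circ$. Its vertices correspond to faces of $P$ that cover $G$. In each of these faces choose a vertex of $P$ outside $G$, and add the chosen vertices to a lattice point of height $\codeg G$ in the relative interior of $C_G$. The smallest face of $C_P$ containing this sum is the smallest face containing all the summands, which is $C_H$. Hence $\codeg H\le\codeg G+|\sigma|$. By (\ref{DS}), every exponent in $\bar a_H$ is therefore at least $\codeg H-\codeg G$, and the claim follows.

Put $\delta=\deg F-\deg G$. As $g([G,F],t)$ has degree less than $e/2$, we may assume that $\delta<e/2$. Consider the polynomial $\ell$ of Lemma~\ref{symmetry}. Its term for $H=G$ is $\pm g([G,F],t)$. By the claim and by induction, every other term has degree at most
\[ (\deg H-\deg G)+(\deg F-\deg H)=\delta. \]
So all exponents in $\ell$ are less than $e/2$, and $\ell(t)=t^e\ell(t^{-1})$ forces $\ell=0$. Thus $g([G,F],t)$ is, up to sign, the sum of the other terms, and its degree is at most $\delta$.
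\end{proof}

\begin{proof}[Proof of Proposition~\ref{range}]
By Lemma~\ref{gbound}, each summand of $\St(F,t)$ has degree at most $\deg G+(\deg F-\deg G)=\deg F$. This is the upper bound.

Each cone $C_H$ is the disjoint union of the relative interiors of its faces. So (\ref{Ehrhart}) shows that the polynomials $a_H=h_H^*$ satisfy (\ref{acceptable}) on $[\emptyset,F]$. Lemma~\ref{symmetry} gives the known symmetry $\St(F,t)=t^{\dim F+1}\St(F,t^{-1})$, which turns the upper bound into the lower bound.
\end{proof}

\begin{remark}
Lemma~\ref{gbound} can also be obtained from the nonnegativity of local $h$-polynomials, together with Kalai's theorem that the $g$-polynomials of dual polytopes have the same degree; see \cite[Section 2]{BKN} for both results. The proof above needs neither. In turn, it says nothing about the signs of the coefficients of $\St$ or of $E_{st}$, which play no role in Theorem~\ref{maintheorem} or Corollary~\ref{poly}.
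\end{remark}

\end{document}
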